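\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{CWS}{Theorem \cite{CW}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\US}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rel}{\ \mathrm{rel}\ }
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Stabilization of Embedded Thickenings]{Stabilization of Embedded Thickenings via the Stable Fundamental Class}
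\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peter's theorem that the stabilization map between spaces of relative embedded thickenings is $(n-2(k-r)-3)$--connected. Once its complement is fixed, a thickening is determined in this range by a lift of the stable fundamental class of the ambient space. The space of such lifts is unchanged by stabilization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To embed a finite complex $K$ in $S^n$ \textit{up to homotopy} is to give a homotopy equivalence from $K$ to a compact submanifold of codimension zero. Such an embedding suspends to one of $\Sigma K$ in $S^{n+1}$. Using surgery, Connolly and Williams found a range in which this operation can be reversed.

\begin{CWS}
Let $K$ be an $r$--connected finite complex of dimension $k\le n-3$, where $r\ge1$ and $n\ge6$, and where $k-r\le2$ if $n\le7$. On concordance classes of embeddings up to homotopy, suspension is onto if $n\ge 2(k-r)$ and one--to--one if $n>2(k-r)$.
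\end{CWS}

Peter \cite{P} proved a relative, space--level theorem of this kind, with the sphere replaced by any Poincar\'e duality (PD) pair. Its objects are \textit{embedded thickenings}: decompositions $X\simeq K\cup_AC$ into two pieces that satisfy duality. The purpose of this paper is to give a simpler proof of his theorem.

\subsection*{Main Results}
We write $\dim(K,L)\le k$ if, up to homotopy, $K$ is built from $L$ using cells of dimension at most $k$. The space $\E_f(K,X\rel L)$ of thickenings, the fiberwise suspension $\US_X$ and the map $\sigma$ are recalled below.

\begin{thmA}[Stabilization, \cite{P}]
Let $(K,L)$ be a cofibration pair of homotopy finite spaces with $\dim(K,L)\le k\le n-3$, and let $(X,\partial X)$ be a PD pair of dimension $n$. Let $f\colon(K,L)\to(X,\partial X)$ be a map such that $K\to X$ is $r$--connected, $r\ge1$. Then
\[
\sigma\colon \E_f(K,X\rel L)\to\E_{\US_Xf}(\US_XK,X\times D^1\rel\US_XL)
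\]
is $(n-2(k-r)-3)$--connected.
\end{thmA}

\begin{rmks}
(1) The proof in \cite{P} plays $\sigma$ against a second map, decompression. It constructs section data, assembles a $4$--cube, and proves a face theorem for $4$--cubes from the higher Blakers--Massey theorems. It then uses Klein's cocartesian replacement \cite{K1} and an induction on codimension that rests on Klein's relative embedding theory \cite{K2}. None of this is needed here. We fix the complement $C$ and map both sides of $\sigma$ to a single space of stable data. Freudenthal's theorem and duality control this map on path spaces, and one Postnikov tower determines its image.

(2) Several of the ideas have earlier sources. Our map $\theta$ is a stable, fiberwise relative of the duality map of \cite{CW} (see also \cite[\S2]{K3}). Peter announced a fiberwise classification map, to be studied by means of Theorem A; we argue in the opposite direction. Stable collapse maps govern the related compression problem in \cite{K4}. Fixing $K$ and $C$, varying $A$, and treating loops as lifts is the viewpoint of Klein and Peter \cite{KP}. Section \ref{sec:paths} applies the method of Klein and Williams \cite{KW}, a stable Euler class followed by Poincar\'e duality. Up to a shift, the complex $R$ below is Ranicki's algebraic boundary \cite{R}. The closest precedent for Section \ref{sec:real} is Quinn's sketch \cite[\S3]{Q}, which turns normal spaces into Poincar\'e spaces by moving cells; we use principal fibrations instead. No result of these papers is assumed.
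\end{rmks}

When $X=S^n$ and $L=\emptyset$, collapsing each end of $S^n\times D^1$ to a point gives a map $c$ from the target of $\sigma$ to $\E_{\US f}(\US K,S^{n+1})$, where $\US$ is unreduced suspension. For completeness we also deduce the second theorem of \cite{P}.

\begin{thmB}
Let $K$ be homotopy finite with $\dim K\le k\le n-3$, and let $f\colon K\to S^n$ be $r$--connected, $r\ge1$. Then $c\circ\sigma\colon\E_f(K,S^n)\to\E_{\US f}(\US K,S^{n+1})$ is onto on $\pi_0$ if $n\ge2(k-r)+3$, and one--to--one on $\pi_0$ if $n\ge2(k-r)+4$.
\end{thmB}

\subsection*{Notation and Conventions}
Limits, colimits, fibers and lifts are meant in the homotopy invariant sense, and any map $Z\to Y$ may be written as a pair $(Y,Z)$. A map of spaces is $a$--connected if its fibers are $(a-1)$--connected; every map is $(-1)$--connected. A spectrum or chain complex is $a$--connected if its homotopy or homology vanishes in degrees $\le a$, and a map of these is $a$--connected if its cone is. For a point $x$ of a spectrum (that is, of its zeroth space), $\Null(x)$ is the space of paths from $x$ to $0$. Signs and the orientation character of $X$ are left out of the notation.

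Besides the Hurewicz and Whitehead theorems, we use the following classical facts.
\begin{itemize}
\item (\textit{Freudenthal}) If $F$ is $a$--connected and based, $a\ge1$, then $F\to\Omega^\infty\Sigma^\infty F$ is $(2a+1)$--connected.
\item (\textit{Blakers--Massey} \cite[\S2]{G}) If $A\to K$ is $a$--connected, $A\to C$ is $b$--connected and $X=K\cup_AC$, then $A\to K\times_XC$ is $(a+b-1)$--connected.
\item (\textit{Obstruction theory}) Let $(Y,Z)$ be a homotopy finite pair whose cohomology vanishes above degree $d$ for all local coefficients. An $a$--connected map of fibrations over $Y$, $a\ge2$, induces an $(a-d)$--connected map on spaces of sections rel $Z$.
\item (\textit{Wall} \cite{W1}) A connected space is homotopy finite if $\pi_1$ is finitely presented and its chain complex over $\mathbb Z\pi_1$ is equivalent to a finite free complex.
\item (\textit{Gluing} \cite{W2}) The union of two PD pairs along a common boundary is a PD space.
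\item (\textit{Spivak} \cite{S,W2}) A PD pair $(X,\partial X)$ of dimension $n$ carries a stable spherical fibration $\nu$ of virtual dimension $-n$, and a point $[X]$ of the Thom spectrum $X^\nu/\partial X^\nu$, whose Hurewicz image is the fundamental class under the Thom isomorphism.
\end{itemize}

\subsection*{Embedded Thickenings}
Let $f$ be as in Theorem A. Everything splits as a product over the components of $X$, so we take $X$, and hence $K$, to be connected. As in \cite{P}, a thickening of $L\to\partial X$ is given and held fixed. We only use that it is a decomposition $\partial X\simeq L\cup_{A_L}C_L$ in which $[\partial X]$ makes $(L,A_L)$ and $(C_L,A_L)$ into PD pairs.

\begin{dfn}\label{dfn:thick}
A \textit{relative embedded thickening} of $f$ is an extension of this decomposition to a commutative square of pairs of homotopy finite spaces
\[
\xymatrix@R=1.4pc{(A,A_L)\ar[r]\ar[d]&(C,C_L)\ar[d]\\ (K,L)\ar[r]_-f&(X,\partial X)}
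\]
such that
\begin{itemize}
\item[(i)] $K\cup_AC\to X$ is an equivalence;
\item[(ii)] the images of $[X]$ make $(K,L\cup_{A_L}A)$ and $(C,C_L\cup_{A_L}A)$ into PD pairs;
\item[(iii)] $A\to K$ is $(n-k-1)$--connected.
\end{itemize}
\end{dfn}

\subsection*{Poincar\'e Duality}
Let $B\to K$ be any map under $A_L$. Put $W=L\cup_{A_L}B$ and $\Lambda=\mathbb Z\pi_1K$. Let $z\in H_n(K,W)$ be a class whose boundary has components $[L]\in H_{n-1}(L,A_L)$ and $y\in H_{n-1}(B,A_L)$. The failure of duality is measured by
\[
R=\operatorname{cone}\bigl(\cap z\colon C^{n-*}(K;\Lambda)\to C_*(K,W;\Lambda)\bigr).
\]
With coefficients in a local system $\Pi$ on $K$, the cap products with $z$, $y$ and $z$ form the usual map of fiber sequences
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@R=1.5pc{
C^*(K,L)\ar[r]\ar[d]_\alpha&C^*(B,A_L)\ar[r]^-\delta\ar[d]_\beta&C^{*+1}(K,W)\ar[d]_\gamma\\
C_{n-*}(K,B)\ar[r]&C_{n-1-*}(B)\ar[r]&C_{n-1-*}(K).}}
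\end{equation}

\begin{lem}\label{lem:R}
Up to regrading, the cone of $\alpha$ is $R\otimes_\Lambda\Pi$ and the fiber of $\gamma$ is $\Hom_\Lambda(R,\Pi)$. Thus there are exact sequences
\[
H^j(\fib\beta)\to H^{j+1}(R;\Pi)\to H_{n-j}(R;\Pi).
\]
If $B$ is homotopy finite and $B\to K$ is $2$--connected, then $(K,W)$ is a PD pair if and only if $R$ is acyclic. In that case $(B,A_L)$ is a PD pair with fundamental class $y$.
\end{lem}

\begin{proof}
Cap product maps the sequence $C^*(K,L)\to C^*(K)\to C^*(L)$ to the sequence $C_{n-*}(K,B)\to C_{n-*}(K,W)\to C_{n-1-*}(L,A_L)$. The first of the three maps is $\alpha$ and the third is an equivalence, so $\alpha$ has the same cone as the second. Since $K$ is homotopy finite, the second map is obtained from the map defining $R$ by applying $-\otimes_\Lambda\Pi$, and $\gamma$ is obtained by applying $\Hom_\Lambda(-,\Pi)$.

If $(K,W)$ is a PD pair then $R$ is acyclic by definition. If $R$ is acyclic, then $\alpha$ and $\gamma$ are equivalences, and so is $\beta$. Every local system on $B$ comes from $K$, so $(B,A_L)$ is a PD pair. By gluing $W$ is a PD space, so $(K,W)$ is a PD pair.
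\end{proof}

In particular a thickening has $H_*(K,A)\cong H^{n-*}(K,L)$. So, given (i) and (ii), the Hurewicz theorem shows that (iii) holds as soon as $A\to K$ is $2$--connected.

\begin{lem}\label{lem:other}
Suppose that a square as in Definition \ref{dfn:thick} satisfies \textnormal{(i)}, and that one of the two pairs in \textnormal{(ii)} is a PD pair. Then the other satisfies duality for all local systems pulled back from $X$.
\end{lem}

\begin{proof}
By symmetry, suppose that the first pair is PD. Cap product maps the sequence $C^*(K,A)\to C^*(X)\to C^*(C)$ to $C_{n-*}(K,L)\to C_{n-*}(X,\partial X)\to C_{n-*}(C,C_L\cup_{A_L}A)$. The first map is the transpose of $\alpha$ and the second is duality for $X$. Both are equivalences, hence so is the third.
\end{proof}

\subsection*{Fiberwise Spectra}
For a pair $(Y,Z)$ over a space $P$, let $\Sigma^\infty_P(Y,Z)$ be the parametrized spectrum whose fiber at $p$ is the cone of $\Sigma^\infty_+Z_p\to\Sigma^\infty_+Y_p$. If $P$ lies over $X$ and $\cE$ is a parametrized spectrum over $P$, put
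\[
H^\bullet(Y,Z;\cE)=\map(\Sigma^\infty_P(Y,Z),\cE),\qquad
h(Y,Z;\cE)=\colim_P\,(\Sigma^\infty_P(Y,Z)\wedge\cE\wedge\nu).
\]
We omit $\cE$ when it is the sphere spectrum. Thus $h(Y,Z)=Y^\nu/Z^\nu=h(P;\Sigma^\infty_P(Y,Z))$, and $[X]$ is a point of $h(X,\partial X)$. If $(Y,Z)$ is $a$--connected and the fibers of $\cE$ are $b$--connected, then $h(Y,Z;\cE)$ is $(a+b+1-n)$--connected.

A point $y$ of $\Sigma h(Y,Z)$ has a Hurewicz image in $H_{n-1}(Y,Z)$, which we also call $y$. It defines a cap product
\[
\cap y\colon H^\bullet(Y,Z;\cE)\to\Sigma h(Y;\cE),
\]
by applying $\Sigma h(Y;-)$ to a map $\Sigma^\infty_Y(Y,Z)\to\cE$ and evaluating on $y$. For Eilenberg--MacLane spectra this is the ordinary cap product. If $(Y,Z)$ is a PD pair with fundamental class $y$, then $\cap y$ is an equivalence for every bounded below $\cE$. This follows by induction up the Postnikov tower of $\cE$, since both sides are exact in $\cE$ and are highly connected when $\cE$ is.

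\subsection*{Fiberwise Suspension}
For a space $Y$ over $X$, let $\US_XY=(X\times S^0)\cup_{Y\times S^0}(Y\times D^1)$. Its fibers over $X$ are the unreduced suspensions of those of $Y$. For a pair over $X$, the natural map $(Y,Z)\times(D^1,S^0)\to(\US_XY,\US_XZ)$ is an excision.

\subsection*{Outline}
Section \ref{sec:stab} defines $\sigma$ and a map $\theta$ that is invariant under $\sigma$. Section \ref{sec:paths} estimates the connectivity of $\theta$ on path spaces, and Section \ref{sec:real} finds its image. Section \ref{sec:proofs} deduces Theorems A and B.

\section{The Stabilization Map}\label{sec:stab}

The space $\E_f(K,X\rel L)$ is the classifying space of the category of thickenings and their weak equivalences, with $f$ and the boundary thickening held fixed. By \cite[\S2]{DK}, it is a union of components of the $\infty$--groupoid of factorizations
\[
(A_L\to C_L)\longrightarrow(A\to C)\longrightarrow(K\to X),
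\]
and we regard it in this way. Put
\[
X'=X\times D^1,\quad K'=\US_XK,\quad L'=\US_XL,\quad A_L'=\US_{C_L}A_L,\quad C_L'=C_L\times D^1.
\]

\begin{dfn}
The \textit{stabilization map} $\sigma$ sends $(A,C)$ to $(\US_CA,C\times D^1)$.
\end{dfn}

The result is a thickening: its second piece is a product with $D^1$, and Lemma \ref{lem:other} applies to the first because $\pi_1K'=\pi_1X$. The primed data satisfy the hypotheses of Theorem A with $(n+1,k+1,r+1)$ in place of $(n,k,r)$. So everything below has a primed version. Set
\[
m=n-k+r-2\ge2,\qquad N=2m-n+1=n-2(k-r)-3,
\]
and note that $N'=N+1$.

\subsection*{Fixing the Complement}
The map $\sigma$ does not change the complement, so it is a map over the $\infty$--groupoid of factorizations $C_L\to C\to X$. Its connectivity can be checked on fibers. Fix $C$, and write $\sigma\colon M\to M'$ for the map of fibers over $C$. We may assume that $M'$ is nonempty. Then $C$ is homotopy finite and $C\to X$ is $(n-k-1)$--connected. Put
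\[
P=K\times_XC,\qquad\text{so that}\quad P'=\US_CP.
\]
The map $P\to K$ is $(n-k-1)$--connected. A point of $M$ is a factorization $A_L\to A\to P$ that defines a thickening.

\begin{lem}\label{lem:BM}
For $A\in M$, the map $A\to P$ is $m$--connected.
\end{lem}

\begin{proof}
We have $\pi_1A=\pi_1K$, $\pi_1C=\pi_1X$ and $H_*(C,A)=H_*(X,K)$. Hence $A\to C$ is $r$--connected by the Hurewicz theorem. Now apply the Blakers--Massey theorem.
\end{proof}

\subsection*{The Classification Map}
From now on $B$ denotes any factorization $A_L\to B\to P$, and maps between such spaces are maps of factorizations. Put $J_B=K\cup_BC$ and $W_B=L\cup_{A_L}B$. There are maps $\partial X\to J_B\to X$.

\begin{dfn}
Let $T(B)$ be the space of lifts of $[X]$ along $h(J_B,\partial X)\to h(X,\partial X)$.
\end{dfn}

Collapsing $C$, and then taking the boundary of the triple $(K,W_B,L)$, gives natural maps
\[
h(J_B,\partial X)\to h(K,W_B)\to\Sigma h(B,A_L).
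\]
We write $z$ and $y$ for the images of $t\in T(B)$, and $R(B,t)$ for the resulting complex $R$. The fibers of these two maps are $h(C,C_L)$ and $h(K,L)$, which do not depend on $B$. Therefore:
\begin{itemize}
\item[$(*)$] Given $B_1\to B$ and $t\in T(B)$, the space of lifts of $t$ to $T(B_1)$ is the space of lifts of $y$ to $\Sigma h(B_1,A_L)$. Equivalently, it is $\Null(\bar y)$, where $\bar y$ is the image of $y$ in $\Sigma h(B,B_1)$.
\end{itemize}

For $A\in M$ we have $J_A\simeq X$, so $T(A)$ is contractible. The maps $T(A)\to T(P)$ therefore assemble to a \textit{classification map}
\[
\theta\colon M\to T(P).
\]
Call $t\in T(P)$ \textit{nondegenerate} if the composite
\[
u_t\colon C^{n-*}(K,L)\xrightarrow{\ \alpha\ }C_*(K,P)\to C_*(X,C)
\]
is an equivalence for all local systems on $X$. If $t$ lifts to $T(B)$, then $u_t$ factors in the same way through $C_*(K,B)$. So $\theta(A)$ is nondegenerate for $A\in M$, by duality and excision.

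\begin{lem}\label{lem:stable}
There is an equivalence $T(P)\simeq T'(P')$ under which $\theta'\circ\sigma\simeq\theta$. It matches the nondegenerate points of the two spaces.
\end{lem}

\begin{proof}
Pushouts commute, so $J'_{\US_CB}=\US_XJ_B$. Also $\partial X'=\US_X\partial X$ and $\nu'=\Sigma^{-1}\nu$. Excision gives equivalences
\[
h'(\US_XJ_B,\US_X\partial X)\simeq h(J_B,\partial X),\qquad h'(X',\partial X')\simeq h(X,\partial X),
\]
and we take $[X']$ to correspond to $[X]$. Hence $T'(\US_CB)\simeq T(B)$, naturally in $B$. This proves the first claim.

Let $t'$ correspond to $t\in T(P)$. The map
\[
L'\cup_{A_L'}P'\to L'\cup_{\US_CA_L}P'=\US_XW_P
\]
carries $z'$ to the image of $z\times[D^1]$ under $(K,W_P)\times(D^1,S^0)\to(K',\US_XW_P)$. By naturality of cap products, $\alpha'$ is then the composite
\[
C^{n+1-*}(K',L')\simeq C^{n-*}(K,L)\xrightarrow{\ \alpha\ }C_*(K,P)\to C_*(K',P').
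\]
So $u_{t'}$ and $u_t$ differ by the suspension isomorphism.
\end{proof}

\section{The Path Theorem}\label{sec:paths}

\begin{thm}[Path Theorem]\label{thm:paths}
Let $A,B\in M$. The map induced by $\theta$, from the space of paths between $A$ and $B$ to the space of paths between $\theta(A)$ and $\theta(B)$, is $(N-1)$--connected.
\end{thm}

\begin{proof}
Let $\Lift(A,B)$ be the space of maps $A\to B$ under $A_L$ and over $P$. Such a map is an isomorphism on $\pi_1$. It preserves $z$, so it induces an isomorphism $H_*(K,A;\Lambda)\to H_*(K,B;\Lambda)$, both groups being $H^{n-*}(K,L;\Lambda)$. It is therefore an equivalence, and $\Lift(A,B)$ is the space of paths from $A$ to $B$.

Let $y\in\Sigma h(A,A_L)$ be the point determined by $A$, and let $\bar y$ be its image in $\Sigma h(P,B)$. Since $T(B)$ is contractible, $(*)$ identifies the space of paths from $\theta(A)$ to $\theta(B)$ with $\Null(\bar y)$.

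Put $\cE=\Sigma^\infty_P(P,B)$. Its fibers are $m$--connected by Lemma \ref{lem:BM}. The map of pairs $(A,A_L)\to(P,B)$ induces a point $e$ of $H^\bullet(A,A_L;\cE)$, the stable Euler class. A lift $A\to B$ gives a nullhomotopy of $e$, and applying $\Sigma h(P;-)$ and evaluating on $y$ turns this into a nullhomotopy of $\bar y$. So the map in the theorem is the composite
\[
\Lift(A,B)\to\Null(e)\to\Null(\bar y).
\]

The first map is induced on sections over $A$, rel $A_L$, by the fiberwise map from $B_p$ to the fiber of $\Omega^\infty\Sigma^\infty_+B_p\to\Omega^\infty\Sigma^\infty S^0$ over $1$. After choosing a basepoint in $B_p$, this is $B_p\to\Omega^\infty\Sigma^\infty B_p$, which is $(2m-1)$--connected. By Lemma \ref{lem:R}, $(A,A_L)$ is a PD pair of dimension $n-1$. So the first map has connectivity $2m-n=N-1$.

The second map is induced by
\[
H^\bullet(A,A_L;\cE)\xrightarrow{\ \cap y\ }\Sigma h(A;\cE)\to\Sigma h(P;\cE)=\Sigma h(P,B).
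\]
Here $\cap y$ is an equivalence. The next arrow has cone $\Sigma h(P,A;\cE)$, whose connectivity is $2m+2-n=N+1$ by Lemma \ref{lem:BM}. So $\Null(e)\to\Null(\bar y)$ is $N$--connected.
\end{proof}

\section{Realization of Embedded Thickenings}\label{sec:real}

Throughout this section we assume that $N\ge0$.

\begin{thm}[Realization Theorem]\label{thm:real}
Every nondegenerate $t\in T(P)$ lies in the path component of $\theta(A)$ for some $A\in M$.
\end{thm}

We build the Postnikov tower of $A\to P$ by killing the homology of $R$ one degree at a time. The first lemma starts the induction.

\begin{lem}\label{lem:start}
If $t\in T(P)$ is nondegenerate, then $R=R(P,t)$ is $(m+1)$--connected.
\end{lem}

\begin{proof}
Let $\bar\Lambda=\mathbb Z\pi_1X$. Since $u_t$ is an equivalence, $\Sigma(R\otimes_\Lambda\bar\Lambda)$ is the cone of $C_*(K,P;\bar\Lambda)\to C_*(X,C;\bar\Lambda)$, which is $C_*(X,J_P;\bar\Lambda)$. The fibers of $J_P\to X$ are the joins $K_x*C_x$, which are $(m+1)$--connected. So $R\otimes_\Lambda\bar\Lambda$ is $(m+1)$--connected. If $r\ge2$ then $\Lambda=\bar\Lambda$, and we are done.

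If $r=1$ then $m=n-k-1$, and both $C^{n-*}(K,L;\Lambda)$ and $C_*(K,P;\Lambda)$ are $m$--connected. Thus $R$ is $m$--connected, and $H_{m+1}(R)$ is a quotient of $H_{m+1}(K,P;\Lambda)\cong\pi_m(C_x)$. On this group $\pi_1K$ acts through its quotient $\pi_1X$. Hence
\[
H_{m+1}(R)=H_{m+1}(R)\otimes_\Lambda\bar\Lambda=H_{m+1}(R\otimes_\Lambda\bar\Lambda)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
Let $B\to K$ be $2$--connected and let $t\in T(B)$. Suppose that $R=R(B,t)$ is $j$--connected, where $j\ge m+1$. Then there are a $(j-1)$--connected map $B_1\to B$ and a lift $t_1\in T(B_1)$ of $t$ such that $R_1=R(B_1,t_1)$ is $(j+1)$--connected.
\end{lem}

\begin{proof}
Note that $j\ge3$ and $2j-n\ge N+1\ge1$. Take coefficients in $\Pi=H_{j+1}(R)$, and let $\iota\in H^{j+1}(R;\Pi)=\Hom_\Lambda(\Pi,\Pi)$ be the identity.

\smallskip\noindent\textit{Step 1: the fibration.}
Since $n-j\le j$, we have $H_{n-j}(R;\Pi)=0$. By Lemma \ref{lem:R}, $\iota$ comes from $H^j(\fib\beta)$. That is, it comes from a pair $(\kappa,\zeta)$, where $\kappa$ is a $j$--cocycle on $(B,A_L)$ and $\zeta$ is a nullhomotopy of $\kappa\cap y$.

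Let $B_1\to B$ be the fibration whose fiber at $b$ is the space of paths from $\kappa(b)$ to $0$ in $K(\Pi_b,j)$. Because $\kappa$ is trivialized on $A_L$, the map $A_L\to B$ lifts to $B_1$. By construction $\kappa$ comes from a cocycle $\bar\kappa$ on $(B,B_1)$. The fiber of $B_1\to B$ is $K(\Pi,j-1)$, and $H_j(K(\Pi,j-1);\mathbb Z)=0$ since $j\ge3$. The Serre spectral sequence over the universal cover of $B$ gives
\begin{equation}\label{eq:serre}
H_i(B,B_1;\Lambda)=0\ \text{ for $i<j$ and for $i=j+1$},\qquad \bar\kappa\colon H_j(B,B_1;\Lambda)\xrightarrow{\ \cong\ }\Pi.
\end{equation}

\smallskip\noindent\textit{Step 2: the lift.}
Regard $\bar\kappa$ as a map $\Sigma^\infty_B(B,B_1)\to\Sigma^jH\Pi$. On fibers it is the suspension of $\Sigma^\infty K(\Pi,j-1)\to\Sigma^{j-1}H\Pi$, so it is $(2j-1)$--connected by the Freudenthal theorem. The induced map
\[
\Sigma h(B,B_1)\to\Sigma h(B;\Sigma^jH\Pi)
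\]
has connectivity $2j-n\ge1$, and it sends $\bar y$ to $\kappa\cap y$. Hence $\Null(\bar y)\to\Null(\kappa\cap y)$ is onto on $\pi_0$. By $(*)$, we can choose a lift $t_1\in T(B_1)$ of $t$ that induces the nullhomotopy $\zeta$. Let $z_1$ and $y_1$ be its images.

\smallskip\noindent\textit{Step 3: the effect on $R$.}
The factorization $C^{n-*}(K)\to C_*(K,W_{B_1})\to C_*(K,W_B)$ of $\cap z$, with coefficients in $\Lambda$, gives a cofiber sequence
\begin{equation}\label{eq:triangle}
R_1\to R\xrightarrow{\ \rho\ }C_{*-1}(B,B_1;\Lambda).
\end{equation}
Naturality of \eqref{eq:ladder} gives a commutative diagram with coefficients in $\Pi$,
\[
\xymatrix@R=1.5pc{
C^*(B,A_L)\ar[r]\ar[d]_\delta&C^*(B_1,A_L)\ar[r]^-{\cap y_1}\ar[d]_\delta&C_{n-1-*}(B)\ar[d]\\
C^{*+1}(K,W_B)\ar[r]&C^{*+1}(K,W_{B_1})\ar[r]^-{\cap z_1}&C_{n-1-*}(K),}
\]
whose rows compose to the maps $\beta$ and $\gamma$ for $(B,t)$. In each row the first arrow has fiber $C^*(B,B_1)$, and this fiber maps to the fiber of the composite. In the top row this map sends $\bar\kappa$ to $(\kappa,\zeta)$, by the choice of $t_1$. In the bottom row it is the dual of $\rho$. Therefore $\rho^*\bar\kappa=\iota$.

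By \eqref{eq:serre}, this says that $\rho\colon H_{j+1}(R)\to H_j(B,B_1;\Lambda)$ is an isomorphism. The long exact sequence of \eqref{eq:triangle} and the vanishing in \eqref{eq:serre} now give $H_i(R_1)=0$ for $i\le j+1$.
\end{proof}

\begin{proof}[Proof of the Realization Theorem]
Start with $(B_{m+1},t_{m+1})=(P,t)$. The two lemmas give a tower of $(j-1)$--connected maps $B_{j+1}\to B_j$, with compatible points $t_j\in T(B_j)$, such that $R(B_j,t_j)$ is $j$--connected. Let $A$ be the limit of the tower.

The map $A\to B_j$ is $(j-1)$--connected. By $(*)$, $T(A)\to T(B_j)$ is a bijection on $\pi_0$ for all large $j$, so some $t_A\in T(A)$ maps to the component of every $t_j$. The cone of $R(A,t_A)\to R(B_j,t_j)$ is $C_{*-1}(B_j,A;\Lambda)$, which is $j$--connected. As $j$ is arbitrary, $R(A,t_A)$ is acyclic. That is,
\[
\alpha\colon C^{n-*}(K,L)\to C_*(K,A)
\]
is an equivalence for all local systems on $K$. We check that $A$ is a thickening.

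Condition (iii) holds because $A\to P$ is $m$--connected and $m\ge n-k-1$. In particular $\pi_1A=\pi_1K$ is finitely presented. The complex $C_*(A;\Lambda)$ is the fiber of $C_*(K;\Lambda)\to C_*(K,A;\Lambda)\simeq C^{n-*}(K,L;\Lambda)$, so it is equivalent to a finite free complex. By Wall's theorem $A$ is homotopy finite.

For (i), note that $u_t$ is $\alpha$ followed by $C_*(K,A)\to C_*(X,C)$. Since $t$ is nondegenerate, the latter map is an equivalence. So $H_*(X,J_A)=0$ for all local systems on $X$. Also $\pi_1J_A=\pi_1C=\pi_1X$, and hence $J_A\to X$ is an equivalence.

For (ii), $t_A$ is now identified with $[X]$. By Lemma \ref{lem:R}, $(K,W_A)$ and $(A,A_L)$ are PD pairs. By gluing, $C_L\cup_{A_L}A$ is a PD space. Since $\pi_1C=\pi_1X$, Lemma \ref{lem:other} shows that $(C,C_L\cup_{A_L}A)$ is a PD pair.

Thus $A\in M$, and $\theta(A)$ is the image of $t_A$, which lies in the component of $t$.
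\end{proof}

\section{Proofs of the Stabilization Theorems A and B}\label{sec:proofs}

\begin{proof}[Proof of Theorem A]
There is nothing to prove if $N<0$, so let $N\ge0$. It suffices to show that $\sigma\colon M\to M'$ is onto on $\pi_0$, and that it is $(N-1)$--connected on the space of paths between any two points.

By Lemma \ref{lem:stable}, $\theta'\circ\sigma\simeq\theta$. By the Path Theorem, $\theta$ is $(N-1)$--connected on path spaces and $\theta'$ is $N$--connected on path spaces. Hence $\sigma$ is $(N-1)$--connected on path spaces.

Now let $A'\in M'$. The point $\theta'(A')$ is nondegenerate, and by Lemma \ref{lem:stable} so is the corresponding point of $T(P)$. The Realization Theorem gives $A\in M$ and a path from $\theta(A)\simeq\theta'(\sigma A)$ to $\theta'(A')$. Since $\theta'$ is $0$--connected on path spaces, there is a path from $\sigma A$ to $A'$.
\end{proof}

Theorem B follows from Theorem A and the next lemma.

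\begin{lem}
Under the hypotheses of Theorem B, the map $c$ is $1$--connected.
\end{lem}

\begin{proof}
The collapse maps $K'\to\US K$ and $X'\to S^{n+1}$ are $n$--connected, with $n\ge3$, and $S^{n+1}=\US K\cup_{K'}X'$. Fix a thickening $(A,C)$ of $\US f$. The fiber of $c$ over it consists of those lifts of $(A\to C)\to(\US K\to S^{n+1})$ to $(K'\to X')$ that are thickenings.

Every lift is a thickening. Indeed, $K'$ and $C$ are simply connected, $A\to K'$ is $2$--connected, and $H_*(X',K'\cup_AC)=H_*(S^{n+1},\US K\cup_AC)=0$. This gives (i). Lemma \ref{lem:other} then gives (ii), and (iii) follows.

It remains to see that the space of lifts is connected. The groups $H^i(C)\cong H_{n+1-i}(S^{n+1},\US K)$ vanish for $i>n-2$, so the lifts of $C$ to $X'$ form a $1$--connected space. Given one, we must lift $A$ along $K'\to\US K\times_{S^{n+1}}X'$. This map is $(n+r)$--connected by the Blakers--Massey theorem, and $A$ is a PD space of dimension $n$. So the lifts of $A$ form an $(r-1)$--connected space, which is connected since $r\ge1$.
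\end{proof}

\begin{thebibliography}{KW}

\bibitem[CW]{CW} F. X. Connolly and B. Williams, \textit{Embeddings up to homotopy type and geometric suspensions of manifolds}, Quart. J. Math. Oxford (2) \textbf{29} (1978), 385--401.

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \textit{A classification theorem for diagrams of simplicial sets}, Topology \textbf{23} (1984), 139--155.

\bibitem[G]{G} T. G. Goodwillie, \textit{Calculus II: Analytic functors}, $K$--Theory \textbf{5} (1992), 295--332.

\bibitem[K1]{K1} J. R. Klein, \textit{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem[K2]{K2} J. R. Klein, \textit{Poincar\'e duality embeddings and fibrewise homotopy theory, II}, Q. J. Math. \textbf{53} (2002), 319--335.

\bibitem[K3]{K3} J. R. Klein, \textit{On embeddings in the sphere}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2783--2793.

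\bibitem[K4]{K4} J. R. Klein, \textit{Embedding, compression, and the relative Hopf invariant}, arXiv:2602.19266.

\bibitem[KP]{KP} J. R. Klein and J. W. Peter, \textit{Fake wedges}, arXiv:1208.2290.

\bibitem[KW]{KW} J. R. Klein and E. B. Williams, \textit{Homotopical intersection theory, I}, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem[P]{P} J. W. Peter, \textit{On the stabilization of embedded thickenings}, arXiv:1204.2781.

\bibitem[Q]{Q} F. Quinn, \textit{Homology manifolds and 4--dimensional surgery}, arXiv:math/0504258.

\bibitem[R]{R} A. A. Ranicki, \textit{Algebraic $L$--theory and topological manifolds}, Cambridge Tracts in Mathematics 102, Cambridge University Press, 1992.

\bibitem[S]{S} M. Spivak, \textit{Spaces satisfying Poincar\'e duality}, Topology \textbf{6} (1967), 77--101.

\bibitem[W1]{W1} C. T. C. Wall, \textit{Finiteness conditions for CW complexes, II}, Proc. Roy. Soc. Ser. A \textbf{295} (1966), 129--139.

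\bibitem[W2]{W2} C. T. C. Wall, \textit{Poincar\'e complexes, I}, Ann. of Math. (2) \textbf{86} (1967), 213--245.

\end{thebibliography}
\end{document}
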